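\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\title{A greedy proof of the asymptotic multipartite\\ Hajnal--Szemer\'edi theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Keevash and Mycroft, and independently Lo and Markstr\"om, proved that a $t$-partite graph with classes of large size~$n$ can be partitioned into copies of~$K_t$ if every vertex has at least $((t-1)/t+\gamma)n$ neighbours in each class other than its own.
We give a short proof, in which the classes are cut into random blocks and all cliques are then chosen greedily.
It uses no fractional matchings, nibble or regularity, and the only result quoted is Hoeffding's inequality.
For fixed~$t$, it applies as soon as $n$ exceeds a polynomial in~$1/\gamma$.
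The argument also proves the codegree version for hypergraphs.
\end{abstract}

\section{Introduction}

A family of pairwise disjoint copies of $K_t$ in a graph is called a \emph{$K_t$-matching}, and it is \emph{perfect} if it covers every vertex.
The minimum degree that forces a perfect $K_t$-matching was determined by Hajnal and Szemer\'edi.

\begin{thm}[Hajnal and Szemer\'edi~\cite{HS}]
If $t$ divides $n$, then every $n$-vertex graph with minimum degree at least $(t-1)n/t$ has a perfect $K_t$-matching.
\end{thm}

Shorter proofs are due to Kierstead and Kostochka~\cite{KK} and to DeBiasio~\cite{DeB}.
This paper concerns the multipartite analogue.
For a $t$-partite graph $G$ with classes $V_1,\dots,V_t$, let $\widetilde{\delta}(G)$ be the minimum of $|N(v)\cap V_i|$ over all $i\in[t]=\{1,\dots,t\}$ and all vertices $v\notin V_i$.
A vertex set is \emph{balanced} if it meets all classes in the same number of vertices, and is a \emph{transversal} if this number is one.

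\begin{conj}[Fischer~\cite{F}, as amended in~\cite{MM}]\label{conj}
For each $t$ there is a constant $a_t$ such that every $t$-partite graph $G$ with classes of size $n$ and $\widetilde{\delta}(G)\ge (t-1)n/t+a_t$ has a perfect $K_t$-matching.
\end{conj}

For large $n$, the case $t=3$ was settled by Magyar and Martin~\cite{MM} and the case $t=4$ by Martin and Szemer\'edi~\cite{MSz}; see also Han and Zhao~\cite{HZ}.
Csaba and Mydlarz~\cite{CM} obtained a weaker bound for general~$t$.
The asymptotic form of Conjecture~\ref{conj} was established independently by Keevash and Mycroft~\cite{KM1} and by Lo and Markstr\"om~\cite{LM}, and Keevash and Mycroft~\cite{KM2} went on to prove the exact result for large~$n$.
Our purpose is to give a simple proof of the asymptotic form.

\begin{thm}\label{thm:main}
Let $t\ge2$ be an integer, let $\gamma>0$, and let $n$ be large enough that
\begin{align}
n\ge\left(3\gamma^{-2}\ln(tn)+3t\right)^{t+1}. \label{eqn:n}
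\end{align}
Then every $t$-partite graph $G$ with classes of size $n$ and $\widetilde{\delta}(G)\ge((t-1)/t+\gamma)n$ has a perfect $K_t$-matching.
\end{thm}

For fixed $t$, condition~\eqref{eqn:n} holds for all $n$ beyond a polynomial in $1/\gamma$.
For large $n$ it allows the error term $\gamma n$ to be as small as $2n^{1-1/(2t+2)}\sqrt{\ln n}$.

The earlier proofs first find a perfect fractional $K_t$-matching by linear programming duality, and then convert it into an integral one.
In~\cite{KM1} the conversion rests on hypergraph regularity and the hypergraph blow-up lemma.
In~\cite{LM} it uses two rounds of randomisation, the theorem of Frankl and R\"odl~\cite{FR} and a randomly chosen family of absorbers.
A third proof, by Martin and Skokan~\cite{MSk}, uses the regularity and blow-up lemmas for graphs and covers more general tilings.
Our proof needs neither the fractional matching nor the conversion.

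Lo and Markstr\"om also treated hypergraphs.
Let $H$ be a $t$-partite $k$-uniform hypergraph, or \emph{$k$-graph}, with classes $V_1,\dots,V_t$.
A vertex set is \emph{legal} if it has at most one vertex in each class; all edges of $H$ are legal.
Let $\widetilde{\delta}_{k-1}(H)$ be the minimum, over legal $(k-1)$-sets $S$ and classes $V_i$ disjoint from~$S$, of the number of $x\in V_i$ for which $S\cup\{x\}$ is an edge.
We denote the complete $k$-graph on $t$ vertices by $K_t^k$, and define perfect $K_t^k$-matchings as for graphs.

\begin{thm}\label{thm:hyper}
Let $3\le k\le t$ be integers, let $\gamma>0$, and put
\begin{align*}
\lambda=\binom{t-1}{k-1}+\binom{t-2}{k-2}.
\end{align*}
If $n$ is sufficiently large, then every $t$-partite $k$-graph $H$ with classes of size $n$ and $\widetilde{\delta}_{k-1}(H)\ge(1-1/\lambda+\gamma)n$ has a perfect $K_t^k$-matching.
\end{thm}

This implies the hypergraph theorem of~\cite{LM}, which is stated for $k<t$ with the larger number $\binom{t-1}{k-1}+2\binom{t-2}{k-2}$ in place of~$\lambda$.
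The constant $\lambda$ is not new: it already occurs in the absorption lemma of~\cite{LM}.

Here is an outline of the proof of Theorem~\ref{thm:main}.
We cut the classes into random blocks of size $O(\log n)$ and line the blocks up so that they cycle through the classes.
We then walk along the line, carrying equally many unfinished cliques of each size $0,1,\dots,t-1$.
Every block gives one vertex to every unfinished clique, and \emph{the largest cliques choose first}.
A large clique has few common neighbours but meets little competition, while for a small clique the reverse is true.
These two effects cancel exactly, so each block is used up.
Waste arises only at the two ends of the line.
Thus the uncovered vertices lie in a set of size $O(\log n)$ that is known in advance, and we can afford to reserve a separate absorber for each of its transversals.

The new ingredient is the staggered greedy procedure, Lemma~\ref{lma:greedy}.
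Its closest relative that we know of is the dual argument in~\cite[Section~2]{LM}, which bounds the total weight of a fractional cover by building one greedy clique for each cyclic order of the classes; see also~\cite[Lemma~3.6]{KM1}.
The other ingredients are borrowed.
Absorption is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and our absorber is a symmetric form of the one in~\cite{LM}, which is of the type used by H\`an, Person and Schacht~\cite{HPS}.
Reserving one absorber for each possible leftover inside a small prescribed set is familiar from iterative absorption, see~\cite{BGKLMO}.

The greedy procedure is given in Section~\ref{sec:greedy}.
We deduce Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:hyper} in Section~\ref{sec:hyper}.

\section{Almost perfect $K_t$-matchings}\label{sec:greedy}

The following lemma covers a sequence of blocks exactly, except near its two ends.

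\begin{lma}\label{lma:greedy}
Let $B_1,\dots,B_N$ be disjoint vertex sets of size $td$ in a graph $G$, where $d$ is an integer.
Suppose that whenever $0<s-r<t$, every vertex of $B_r$ has at most $d$ non-neighbours in~$B_s$.
Then $G[B_1\cup\dots\cup B_N]$ has a $K_t$-matching that covers $B_s$ for all $t\le s\le N-t+1$.
\end{lma}

\begin{proof}
For each integer $r$ with $2-t\le r\le N$, create a \emph{batch} of $d$ cliques, all initially empty.
We perform steps $s=1,\dots,N$.
In step $s$ we serve the batches $s-t+1,\dots,s$ in this order, adding to each of their cliques an unused vertex of $B_s$ that is adjacent to all its current vertices.

To see that this is possible, consider the turn of a clique $Q$ in batch $s-j$, where $0\le j\le t-1$.
So far $Q$ has at most one vertex from each of $B_{s-j},\dots,B_{s-1}$ and no others, so at most $jd$ vertices of $B_s$ have a non-neighbour in~$Q$.
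Including $Q$, only $(t-j)d$ cliques belong to the batches $s-t+1,\dots,s-j$, so fewer than $(t-j)d$ vertices of $B_s$ have been used.
Since $|B_s|=jd+(t-j)d$, a suitable vertex remains.

Step $s$ serves $td$ cliques and so uses all of~$B_s$.
At the end, the batches $1,\dots,N-t+1$ consist of disjoint copies of $K_t$.
If $t\le s\le N-t+1$, then these include every batch served in step~$s$, and hence they cover~$B_s$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $G$ be a $t$-partite graph with classes $V_1,\dots,V_t$.
An \emph{absorber} for a transversal $T$ is a vertex set $A$, disjoint from $T$, such that both $G[A]$ and $G[A\cup T]$ have perfect $K_t$-matchings.
We need only the existence of absorbers, not an estimate of their number.

\begin{lma}\label{lma:absorber}
Let $T$ be a transversal and let $d\ge 0$ be an integer.
For each $j\in[t]$, let $X_j\subseteq V_j\setminus T$ be a set of size $t(d+1)$ in which every vertex outside $V_j$ has at most $d$ non-neighbours.
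Then $T$ has an absorber consisting of $t$ vertices from each~$X_j$.
\end{lma}

\begin{proof}
Write $T=\{v_1,\dots,v_t\}$ with $v_i\in V_i$.
We fill a $t\times t$ array with distinct vertices $x_{ij}\in X_j$ so that the diagonal is a clique, every row is a clique, and $v_i$ is adjacent to $x_{ij}$ for all $j\ne i$.
Choose the diagonal entries first and then the others, one at a time.
Each $x_{ij}$ has to be adjacent to at most $t$ vertices already specified, all outside~$V_j$.
This excludes at most $td$ vertices of~$X_j$.
At most $t-1$ further vertices of $X_j$ have been used, so a choice is always available.

Let $A$ be the set of entries.
The rows form a perfect $K_t$-matching of $G[A]$.
Replacing $x_{ii}$ by $v_i$ in row $i$ for every~$i$, and adding the diagonal as one more clique, gives a perfect $K_t$-matching of $G[A\cup T]$.
\end{proof}

To obtain the blocks we use the standard tail bound for sampling without replacement.

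\begin{lma}[Hoeffding~\cite{H}]\label{lma:Hoeffding}
Let $Y$ be a fixed subset of an $n$-set, and let $C$ be a uniformly random $b$-subset of the same $n$-set.
For every $\varepsilon>0$,
\begin{align*}
\mathbb{P}\big(|C\cap Y|\ge(|Y|/n+\varepsilon)b\big)\le e^{-2\varepsilon^2b}.
\end{align*}
\end{lma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $b=t(d+1)$ be the least multiple of $t$ with $b\ge\gamma^{-2}\ln(tn)$, and let $m=\lfloor n/b\rfloor$.
By~\eqref{eqn:n} we have $n\ge(3b)^{t+1}$, so $m-2\ge(3b)^t$.

\medskip\noindent\emph{Blocks.}
In each class $V_i$ choose, uniformly at random, $m$ disjoint $b$-sets $C_i,C_{t+i},\dots,C_{(m-1)t+i}$, which we call \emph{blocks}.
A vertex $v\notin V_i$ has at most $(1/t-\gamma)n$ non-neighbours in~$V_i$.
By Lemma~\ref{lma:Hoeffding}, the probability that a given block in $V_i$ contains at least $b/t=d+1$ of them is at most $e^{-2\gamma^2b}\le(tn)^{-2}$.
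There are fewer than $(tn)^2$ pairs of a vertex and a block.
We may therefore fix the blocks so that every vertex has at most $d$ non-neighbours in each block outside its own class.

\medskip\noindent\emph{Absorbers.}
For $a\in[m]$, define the \emph{layer} $L_a=C_{(a-1)t+1}\cup\dots\cup C_{at}$, which contains one block from each class.
Put
\begin{align*}
R=V(G)\setminus(L_2\cup\dots\cup L_{m-1}).
\end{align*}
Each class meets $R$ in $n-(m-2)b<3b$ vertices, so $R$ contains at most $(3b)^t\le m-2$ transversals.
List all of them as $T_2,\dots,T_{m-1}$, with repetitions if necessary.
For $2\le a\le m-1$, Lemma~\ref{lma:absorber} gives an absorber $A_a\subseteq L_a$ for $T_a$ with exactly $t$ vertices in each block of~$L_a$.
These absorbers are disjoint, as they lie in different layers.

\medskip\noindent\emph{The matching.}
Obtain $B_s$ from $C_s$ by deleting $t$ vertices: those of the absorber in its layer, or arbitrary ones if $C_s$ lies in $L_1$ or~$L_m$.
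Then $|B_s|=td$, and $B_r$ and $B_s$ lie in different classes whenever $0<s-r<t$.
So Lemma~\ref{lma:greedy} applies to $B_1,\dots,B_{tm}$.
It gives a $K_t$-matching $\mathcal{M}$ that avoids the absorbers and covers $L_a\setminus A_a$ for all $2\le a\le m-1$.

Let $W$ be the set of vertices that lie neither in a clique of $\mathcal{M}$ nor in an absorber.
Then $W\subseteq R$.
Moreover $W$ is balanced, because $V(G)$, each absorber and each copy of $K_t$ are balanced.
Hence $W$ is the disjoint union of transversals $T_a$, $a\in I$, for some $I\subseteq\{2,\dots,m-1\}$.
Take a perfect $K_t$-matching of $G[A_a\cup T_a]$ for each $a\in I$, and one of $G[A_a]$ for each other~$a$.
Together with $\mathcal{M}$, these form a perfect $K_t$-matching of~$G$.
\end{proof}

\section{Proof of Theorem~\ref{thm:hyper}}\label{sec:hyper}

In a $t$-partite $k$-graph $H$, a \emph{clique} is a legal set all of whose $k$-subsets are edges.
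If $S$ is a legal $(k-1)$-set, we say that $S$ \emph{excludes} a vertex $x$ from a class disjoint from $S$ when $S\cup\{x\}$ is not an edge.
Thus a vertex from a new class extends a clique $Q$ unless it is excluded by a $(k-1)$-subset of~$Q$.

The degree condition entered the proof of Theorem~\ref{thm:main} in three places: the choice of the blocks, the bound $jd$ in Lemma~\ref{lma:greedy}, and the bound $td$ in Lemma~\ref{lma:absorber}.
We check each of them for~$H$.

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Let $b=t(d+1)$ be the least multiple of $t$ that is at least $2k\gamma^{-2}\ln(tn)$.
As $n$ is large, we have $n\ge(3b)^{t+1}$ and $\gamma b/2\ge t$.
Choose random blocks as before.
A legal $(k-1)$-set $S$ excludes at most $(1/\lambda-\gamma)n$ vertices of any class disjoint from it, and
\begin{align*}
td/\lambda\ge b/\lambda-t\ge(1/\lambda-\gamma/2)b.
\end{align*}
By Lemma~\ref{lma:Hoeffding}, the probability that $S$ excludes more than $td/\lambda$ vertices of a given block in such a class is at most $e^{-\gamma^2b/2}\le(tn)^{-k}$.
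There are fewer than $(tn)^k$ pairs of a $(k-1)$-set and a block, so we may fix blocks for which this never happens.

In the proof of Lemma~\ref{lma:greedy}, the clique $Q$ has at most $j\le t-1$ vertices, none in the class of~$B_s$.
If $j<k-1$, then no vertex is excluded.
Otherwise
\begin{align*}
\frac tj\binom{j}{k-1}=\frac{t}{k-1}\binom{j-1}{k-2}\le\frac{t}{k-1}\binom{t-2}{k-2}
=\binom{t-1}{k-1}+\frac{1}{k-1}\binom{t-2}{k-2}\le\lambda,
\end{align*}
so the $(k-1)$-subsets of $Q$ exclude at most $\binom{j}{k-1}td/\lambda\le jd$ vertices of~$B_s$.

In the proof of Lemma~\ref{lma:absorber}, we require the diagonal to be a clique, and row $i$ to be a clique both before and after $x_{ii}$ is replaced by~$v_i$.
A diagonal entry has to extend a clique on at most $t-1$ vertices, so at most $\binom{t-1}{k-1}\le\lambda$ sets can exclude it.
An entry $x_{ij}$ with $j\ne i$ has to extend both $P\cup\{x_{ii}\}$ and $P\cup\{v_i\}$, where $P$ consists of the at most $t-2$ off-diagonal entries already chosen in row~$i$.
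These two cliques have at most
\begin{align*}
\binom{t-2}{k-1}+2\binom{t-2}{k-2}=\lambda
\end{align*}
subsets of size $k-1$ between them.
In either case at most $td$ vertices of the block are excluded.

Hence both greedy procedures succeed on our blocks.
The remainder of the proof of Theorem~\ref{thm:main} applies verbatim, with $H$ and $K_t^k$ in place of $G$ and~$K_t$.
\end{proof}

\end{document}
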